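\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathsf d}
\newcommand{\Tr}{\operatorname{Tr}}

\title{On the Ground State Energy of the $\mathrm{SL}(2,\mathbb C)$ Spin Magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compound states of $N$ reggeized gluons in multicolour QCD are described by a closed $\mathrm{SL}(2,\mathbb C)$ spin magnet, whose ground state energy $E_N$ determines their intercept. For $N\geq3$ this energy has been studied through special solutions and numerical calculations. In this work we show that, on states for which the cyclic shift equals $(-1)^{N-1}$, the Hamiltonian is the Hodge Laplacian of a cyclic cochain complex. We deduce that $E_N=0$ for every odd $N$. In particular, the leading-order odderon intercept is exactly one. We also prove that for even $N$ the energies are nondecreasing in $N$ and satisfy $-C/N\leq E_N\leq0$. The BFKL pomeron has a strictly larger intercept than any other compound state, and the intercepts tend to one as $N\to\infty$.
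\end{abstract}

\section{Introduction}

Spin magnets with the symmetry group $\mathrm{SL}(2,\mathbb C)$ came from high-energy QCD. In the leading logarithmic approximation, the exchange of $N$ reggeized gluons is governed by the BFKL equation for $N=2$ \cite{BFKL,Lip86} and by the BKP equation for general $N$ \cite{BKP}. In the multicolour limit the BKP Hamiltonian is that of a closed integrable chain with spins $(s,\bar s)=(0,1)$ \cite{Lip94,FK}. Its Baxter operator and separated variables were constructed in \cite{DKM}. The complex gamma-function integrals calculated by Derkachov and Manashov \cite{DM} later led to a proof that the separation of variables is unitary \cite{Man}.

These results reformulate the spectral problem but do not locate the bottom of the spectrum, which is the quantity of physical interest. The ground state energy $E_N$ gives the intercept
\begin{gather*}
j_N=1-\frac{\alpha_sN_c}{4\pi}E_N,
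\end{gather*}
and the cross section behaves as $s^{j_N-1}$. For the pomeron, $E_2=-16\ln2$.

For the odderon, $N=3$, Janik and Wosiek \cite{JW} found numerically a solution with intercept slightly below one. Bartels, Lipatov and Vacca \cite{BLV} found a family of solutions whose intercept reaches one; see \cite{Ewerz} for a review. The quantization conditions for $N\leq8$ were solved numerically in \cite{KKM,DKKM}. No state with $j_N>1$ was seen for odd $N$, while for even $N$ the excess $j_N-1$ was found to decrease roughly as $1/N$. A different quantization procedure \cite{dVL} gave a four-gluon state with intercept above that of the pomeron. To our knowledge, neither the inequality $j_3\leq1$ nor the dominance of the pomeron has been proved.

The purpose of this work is to settle both questions, for all $N$. We prove that
\begin{gather*}
j_3=j_5=j_7=\cdots=1,\qquad j_2>j_4\geq j_6\geq\cdots\geq1,\qquad j_N-1=O(1/N).
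\end{gather*}
For $N=3$ the colour factors of a singlet state are fixed, so the result holds for any $N_c$.

The main observation is that the three terms of the BFKL kernel and the gluon trajectory are exactly the terms of $\dd^*\dd+\dd\dd^*$, where $\dd$ is the coboundary of cyclic cohomology \cite{Connes}. Supercharges which change the length of a chain are known for other magnets \cite{YF,Hag} and for the dilatation operator of $\mathcal N=4$ Yang--Mills theory \cite{Bei}. For the BKP chain, maps producing an $(N+1)$-gluon solution from an $N$-gluon one appear in \cite{BLV,Vacca,DKKM}. What we add is that the Hamiltonian is the Laplacian of such a map. For even $N$ we combine a twisted form of this identity with reflection positivity, used in the manner of \cite{KLS,Lieb,LN}.

The paper is organized as follows. In Section~\ref{s:ham} we define the Hamiltonian, state the theorem and derive the sum of squares representation. Section~\ref{s:forward} deals with the forward limit, where we show that the lower bound is sharp. The $1/N$ estimate for chains of even length is obtained in Section~\ref{s:even}. In Section~\ref{s:rp} we compare chains of different lengths and finish the proof. Section~\ref{s:sum} contains a summary.

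\section{Hamiltonian}\label{s:ham}

\subsection{Definitions and basic properties}

We write the transverse momenta as complex numbers, $k=(k_1,\dots,k_N)$, with cyclic indices. The Hilbert space is $\mathbb H_N=L_2(\mathbb C^N)$, and we put $\mathcal D_N=C_c^\infty\big((\mathbb C\setminus\{0\})^N\big)$. On $\mathcal D_N$ the Hamiltonian is $H_N=\sum_{j=1}^NH_{j,j+1}$, where
\begin{gather}\label{H12}
(H_{12}f)(k)=\lim_{\epsilon\to0}\left[\ln\frac{|k_1k_2|^2}{\epsilon^4}\,f(k)-\int_{|\delta|>\epsilon}\frac{{\rm d}^2\delta}{\pi}\,\frac{2\cos\vartheta}{|\delta|^2}\,f(k')\right],\\
k'=(k_1+\delta,\,k_2-\delta,\,k_3,\dots,k_N),\qquad \vartheta=\arg\frac{k_1k_2'}{k_1'k_2}.\nonumber
\end{gather}
Since $(k_1+k_2)\delta=k_1'k_2-k_1k_2'$, the kernel can be written as
\begin{gather}\label{kernel}
\frac{2\cos\vartheta}{|\delta|^2}=\frac{w+w^{-1}}{|\delta|^2}-\frac{|k_1+k_2|^2}{|k_1k_2k_1'k_2'|},\qquad w=\frac{|k_1'k_2|}{|k_1k_2'|}.
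\end{gather}
This is the usual three-term BFKL kernel for the amputated amplitude $F=|k_1\cdots k_N|f$. We use $f$ and $F$ interchangeably and normalize the scalar product by
\begin{gather*}
\langle F,G\rangle=\int\bar FG\,{\rm d}\mu_N,\qquad {\rm d}\mu_N=\prod_{j=1}^N\frac{{\rm d}^2k_j}{\pi|k_j|^2}.
\end{gather*}
The eigenvalues of $H_{12}$ are $4\operatorname{Re}\psi\big(\frac{1+|n|}2+{\rm i}\nu\big)-4\psi(1)$, with $n\in\mathbb Z$ and $\nu\in\mathbb R$ \cite{Lip86}. From this we need only the value $E_2=-16\ln2$.

For $\sigma=\pm1$ with $\sigma^N=1$, let $\mathbb H_N^\sigma$ be the subspace on which
\begin{gather*}
F(k_2,\dots,k_N,k_1)=\sigma F(k_1,\dots,k_N).
\end{gather*}
Bose symmetry selects $\sigma=1$. We denote by $E_N$ the bottom of the spectrum of $H_N$ on $\mathbb H_N^{+}$, and by $\widehat E_N$ the bottom of the spectrum on all of $\mathbb H_N$. By Lemma~\ref{l:esa} below there is no ambiguity in the self-adjoint realization.

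\begin{theorem}\label{main}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] Let $N\geq3$ and $\sigma=(-1)^{N-1}$. The bottom of the spectrum of $H_N$ on $\mathbb H_N^\sigma$ is $0$. In particular, $E_N=0$ for all odd $N\geq 3$.
\item[\rm(b)] For even $N$ one has $E_N=\widehat E_N$ and
\begin{gather*}
-\frac{360\pi^2}N\leq E_N\leq0.
\end{gather*}
The sequence $E_2,E_4,E_6,\dots$ is concave, and $E_2<E_4\leq E_6\leq\cdots$.
\item[\rm(c)] $\widehat E_N>E_2$ for every $N\geq3$.
\end{enumerate}
\end{theorem}

We shall use the Schur test in the following form. Let $K\geq0$ be a symmetric, rotation invariant kernel on $\mathbb C$, homogeneous of degree $-2$. Then its norm on $L_2(\mathbb C)$ satisfies
\begin{gather}\label{schur}
\|K\|\leq\int K(1,l)\,\frac{{\rm d}^2l}{|l|}.
\end{gather}
An integral operator of the type appearing in \eqref{H12} acts separately on each plane where $k_1+k_2,k_3,\dots,k_N$ are fixed. Either $k_1$ or $k_2$ can serve as the coordinate on this plane.

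\begin{lemma}\label{l:esa}
$H_N$ is essentially self-adjoint on $\mathcal D_N$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\chi_n(k)=\prod_j\chi(n^{-1}\ln|k_j|)$. The kernel of $[H_{12},\chi_n]$ is bounded by
\begin{gather*}
\frac Cn\,\frac{\big|\ln|k_1'/k_1|\big|+\big|\ln|k_2'/k_2|\big|}{|\delta|^2}.
\end{gather*}
Hence $\|[H_N,\chi_n]\|\leq C'/n$ by \eqref{schur}. If $f$ is in the domain of $H_N^*$, then so is $\chi_nf$, and $\chi_nf\to f$ in the graph norm. It therefore suffices to approximate an $f$ with compact support in $(\mathbb C\setminus\{0\})^N$.

On functions supported in a fixed compact neighbourhood of that support, $H_{12}$ differs by a bounded operator from
\begin{gather*}
f\mapsto\frac2\pi\int_{|\delta|<\delta_0}\big(f(k)-f(k')\big)\frac{{\rm d}^2\delta}{|\delta|^2},
\end{gather*}
where $\delta_0$ is small. The sum of these operators over all links commutes with translations of $k$. The mollifications of $f$ thus lie in $\mathcal D_N$ and converge to $f$ in the graph norm.
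\end{proof}

It follows that all lower bounds may be checked on $\mathcal D_N$. The kernel \eqref{H12} is real, so on $\mathbb H_N^\sigma$ it is enough to consider real functions.

The total momentum $q=\sum_jk_j$ is conserved. For $N\geq3$, Lemma~\ref{l:esa} and the rest of this section hold with the same proofs on the hyperplane $q=0$, with a factor $\delta^{(2)}(q)$ inserted in all the measures ${\rm d}\mu$.

\subsection{Splitting and merging of momenta}

Splitting a momentum $k$ into $l$ and $k-l$ is described by the measure
\begin{gather*}
{\rm d}m_k(l)=\frac{|k|^2}{|l|^2|k-l|^2}\frac{{\rm d}^2l}\pi,\qquad {\rm d}\mu_2(l,k-l)={\rm d}\mu_1(k)\,{\rm d}m_k(l).
\end{gather*}
The substitution $l\mapsto l/(k-l)$ shows that
\begin{gather}\label{traj}
m_k\{|l|>\epsilon,\ |k-l|>\epsilon\}=2\ln\frac{|k|^2}{\epsilon^2}+o(1).
\end{gather}

Let $F\in\mathcal D_N\cap\mathbb H_N^\sigma$ be real. For $j\in\mathbb Z$ we define functions of $N+1$ and of $N-1$ cyclically labelled momenta,
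\begin{align*}
u_j(k_1,\dots,k_{N+1})&=(-\sigma)^{j-1}F(k_j+k_{j+1},k_{j+2},\dots,k_{j+N}),\\
v_j(k_1,\dots,k_{N-1})&=(-\sigma)^{j-1}\int F(l,k_j-l,k_{j+1},\dots,k_{j+N-2})\,{\rm d}m_{k_j}(l).
\end{align*}
They satisfy
\begin{gather}\label{omega}
u_{j+N+1}=\omega u_j,\qquad v_{j+N-1}=\omega v_j,\qquad\omega=(-1)^{N-1}\sigma.
\end{gather}
By the cyclic symmetry of the measures, the integrals of $u_iu_j$ and of $v_iv_j$ depend only on $j-i$. For $1\leq j\leq N$ we have $u_j=(-1)^{j-1}F(k_1,\dots,k_j+k_{j+1},\dots,k_{N+1})$. The functions $v_1,\dots,v_{N-1}$ have the analogous form.

Let $\int_\epsilon$ denote integration over the region where all $N+1$ momenta exceed $\epsilon$ in modulus. The first identity we need is
\begin{gather}\label{local}
\frac1N\langle F,H_NF\rangle=\langle F,H_{12}F\rangle=\lim_{\epsilon\to0}\int_\epsilon\big(u_1^2+2u_1u_2\big)\,{\rm d}\mu_{N+1}+\int v_1^2\,{\rm d}\mu_{N-1}.
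\end{gather}
To verify it, consider the three terms in turn.
\begin{itemize}\itemsep=0pt
\item By \eqref{traj} and cyclic symmetry, $u_1^2$ gives the logarithm in \eqref{H12}.
\item In $u_1u_2$, name the first three momenta $k_1,\delta,k_2'$. Then $u_1u_2=-F(k')F(k)$. In terms of $f$ this produces the kernel $-w/(\pi|\delta|^2)$. After symmetrization in $k$ and $k'$, the term $2u_1u_2$ gives $-(w+w^{-1})/(\pi|\delta|^2)$.
\item The term $v_1^2$ gives the kernel $|k_1+k_2|^2/(\pi|k_1k_2k_1'k_2'|)$.
\end{itemize}
By \eqref{kernel}, their sum is \eqref{H12}.

The second identity concerns distant terms:
\begin{gather}\label{far}
\int u_1u_{n+1}\,{\rm d}\mu_{N+1}=-\int v_1v_n\,{\rm d}\mu_{N-1},\qquad 2\leq n\leq N-1.
\end{gather}
Here the pairs $(k_1,k_2)$ and $(k_{n+1},k_{n+2})$ are disjoint, and the integrand has compact support away from $k_j=0$. Fix the sums of the two pairs and all remaining momenta. This gives a configuration of $N-1$ momenta with the two sums in positions $1$ and $n$. The factor $u_1$ depends only on the splitting of the second sum and integrates to $(-1)^{n-1}v_n$. The factor $u_{n+1}$ depends only on the splitting of the first sum and integrates to $(-1)^nv_1$. This proves \eqref{far}. The same argument applies when a bounded function of the two splittings is inserted on both sides.

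\subsection{Sum of squares representation}

Let $\sigma=(-1)^{N-1}$, so that $\omega=1$. Put
\begin{gather*}
\dd F=\sum_{j=1}^{N+1}u_j,\qquad \partial F=\sum_{j=1}^{N-1}v_j.
\end{gather*}
Both functions have cyclic eigenvalue $-\sigma$. Using periodicity and \eqref{far}, we get for small $\epsilon$
\begin{align*}
\frac1{N+1}\int_\epsilon(\dd F)^2\,{\rm d}\mu_{N+1}&=\int_\epsilon\big(u_1^2+2u_1u_2\big)\,{\rm d}\mu_{N+1}-\sum_{n=2}^{N-1}\int v_1v_n\,{\rm d}\mu_{N-1},\\
\frac1{N-1}\int(\partial F)^2\,{\rm d}\mu_{N-1}&=\int v_1^2\,{\rm d}\mu_{N-1}+\sum_{n=2}^{N-1}\int v_1v_n\,{\rm d}\mu_{N-1}.
\end{align*}
The distant terms cancel in the sum, and \eqref{local} becomes
\begin{gather}\label{sos}
\frac{\langle F,H_NF\rangle}N=\frac{\langle\dd F,\dd F\rangle}{N+1}+\frac{\langle\partial F,\partial F\rangle}{N-1}.
\end{gather}
Hence $H_N\geq0$ on $\mathbb H_N^\sigma$. For odd $N$ this is the physical sector, so $j_N\leq1$.

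\section{Forward limit}\label{s:forward}

In this section we show that the bound $H_N\geq0$ is sharp. We work on the hyperplane $q=0$ and keep $\sigma=(-1)^{N-1}$.

\subsection{Cyclic complex}

Write $k_j=x_{j+1}-x_j$. A function of the momenta is then a translation invariant function of $N$ points of the plane, and
\begin{gather}\label{AS}
(\dd F)(x_1,\dots,x_{N+1})=\sum_{i=1}^{N+1}(-1)^iF(x_1,\dots,\widehat{x_i},\dots,x_{N+1}).
\end{gather}
In particular, $\dd^2=0$.

For $N\geq2$, let $\mathcal C_N$ be the space of square integrable functions with cyclic eigenvalue $(-1)^{N-1}$, with norm $\|F\|^2=\langle F,F\rangle/N$. Define $\dd\colon\mathcal C_N\to\mathcal C_{N+1}$ by \eqref{AS} on all $F$ for which $\dd F$ is square integrable. This operator is closed, because a convergent sequence has a subsequence converging almost everywhere. The next proof shows that it is densely defined.

We use two standard facts about such a complex of closed operators \cite{BL}. The Laplacian $\Delta_N=\dd^*\dd+\dd\dd^*$ on $\mathcal C_N$ is self-adjoint. If $0\notin\operatorname{spec}\Delta_N$, then both $\dd\colon\mathcal C_{N-1}\to\mathcal C_N$ and $\dd\colon\mathcal C_N\to\mathcal C_{N+1}$ have closed range.

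\begin{lemma}\label{l:hodge}
For $N\geq3$ the closure of $H_N$ on $\mathcal C_N$ equals $\Delta_N$.
\end{lemma}

\begin{proof}
Call a function \emph{tame} if it has the following properties:
\begin{itemize}\itemsep=0pt
\item it vanishes near the origin;
\item on its support all momenta are bounded, except possibly one adjacent pair whose sum is bounded;
\item it is bounded by $C(1+\ln^+\max_j|k_j|)\prod_j\min(1,|k_j|)^a$ for some $0<a<1$.
\end{itemize}
Tame functions are square integrable. Indeed, the constraint $q=0$ can be used to eliminate the largest momentum, which is bounded below. Each small momentum then gives a convergent integral, and an unbounded pair gives $\int_{|k|>1}\ln^2|k|\,{\rm d}^2k/|k|^4$.

Suppose $F$ is Lipschitz, compactly supported, and vanishes near the origin and on all hyperplanes $k_j=0$. Then $\dd F$ is bounded and Lipschitz. It also vanishes on $k_j=0$, where $u_{j-1}$ and $u_j$ cancel and the other terms are zero. Hence $\dd F$ is tame. For $G\in\mathcal D_N\cap\mathcal C_N$ this applies to $F=G$ and to $F=\partial G$, so both lie in the domain of $\dd$.

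By Fubini's theorem, a function $Y$ lies in the domain of $\dd^*$, with $\dd^*Y=\partial Y$, whenever the function $v_1$ built from $|Y|$ is square integrable. This is clear for $Y=G$. For $Y=\dd G$ this function is tame. It vanishes near the origin because $N\geq3$, and the required bound follows from
\begin{gather*}
\int\big[\min(1,|l|)\min(1,|k-l|)\big]^a\,{\rm d}m_k(l)\leq C\min(1,|k|)^{2a}\,(1+\ln^+|k|).
\end{gather*}

Thus $G$ is in the domain of $\Delta_N$. Polarizing \eqref{sos} gives $\Delta_NG=H_NG$. The claim now follows from Lemma~\ref{l:esa}.
\end{proof}

\subsection{Approximate zero modes}

\begin{lemma}\label{l:range}
For every even $M=2m\geq2$, the range of $\dd\colon\mathcal C_M\to\mathcal C_{M+1}$ is not closed.
\end{lemma}

\begin{proof}
We construct a bounded functional which vanishes on $\ker\dd$, and functions $F_L$ with $\|\dd F_L\|\to0$ on which it does not tend to zero.

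\emph{The functional.} For $F\in\mathcal C_M$ and $g_i\in C_c^\infty(\mathbb C)$ put
\begin{gather*}
A(g_1,\dots,g_M)=\int F(x_1,\dots,x_M)\prod_ig_i(x_i)\,{\rm d}^2x_i.
\end{gather*}
Let $p\in C_c^\infty(\mathbb C)$ be a probability density, let $p'$ be its derivative in $\xi=\operatorname{Re}x$, and set
\begin{gather*}
\lambda_p(F)=A(p',p,\dots,p).
\end{gather*}
This functional is bounded on $\mathcal C_M$, since $F=|k_1\cdots k_M|f$ with $f\in L_2$.

Suppose that $\dd F=0$. We claim that $\lambda_p(F)$ is independent of $p$. Let $g$ and $h$ have zero integral, and put
\begin{gather*}
B_a(g,h)=A(g,p^a,h,p^{M-2-a}),\qquad0\leq a\leq M-2,
\end{gather*}
where $p^a$ stands for $a$ copies of $p$. Integrate \eqref{AS} against $(g,p^a,h,p^{M-1-a})$. The terms omitting $g$ or $h$ vanish. For even $a$, the terms from the first block of $p$'s cancel in pairs and one term from the second block remains. Hence $B_a(g,h)=0$ for even $a$. For odd $a$, cyclicity gives $B_a(g,h)=B_{M-2-a}(h,g)$. Therefore $\sum_aB_a(g,h)$ is symmetric in $g$ and $h$.

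Along a segment of densities with velocity $\dot p$ we obtain
\begin{gather*}
\dot\lambda=A(\dot p',p^{M-1})+\sum_aB_a(p',\dot p)=A(\dot p',p^{M-1})+\sum_aB_a(\dot p,p')=0.
\end{gather*}
The last equality is the translation invariance of $F$. This proves the claim.

Now take $p_R(x)=R^{-2}p(x/R)$. Then $\lambda_{p_R}(F)=\lambda_p(U_RF)$, where $(U_RF)(x)=R^{-1}F(Rx)$. On $q=0$ the measure ${\rm d}\mu_M$ is homogeneous of degree $-2$. So $U_R$ is unitary, and it tends weakly to zero as $R\to\infty$. Consequently
\begin{gather}\label{lam0}
\lambda_p=0\quad\text{on }\ker\dd.
\end{gather}

\emph{A cocycle.} Let $\xi_j=\operatorname{Re}x_j$. For $t\in\mathbb R$ define $\Phi_t$ as follows. It equals $1$ if $\xi_j>t$ for all odd $j$ and $\xi_j<t$ for all even $j$. It equals $-1$ in the opposite arrangement, and $0$ otherwise. This function changes sign under the cyclic shift.

We have $\dd\Phi_t=0$ almost everywhere. Indeed, label $M+1$ points by the side of $t$ on which they lie. If deleting one point leaves an alternating cyclic word, then there is exactly one pair of equal neighbours. The two deletions from this pair contribute to \eqref{AS} with opposite signs.

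Put $\Phi=\int\Phi_t\,{\rm d}t$. It is translation invariant and homogeneous of degree one, and it satisfies
\begin{gather*}
\dd\Phi=0,\qquad|\Phi|\leq\min_j|k_j|.
\end{gather*}
With $P(t)=\int_{\xi>t}p$ one finds
\begin{gather}\label{lamPhi}
\lambda_p(\Phi)=\int P'(t)\big[P(t)(1-P(t))\big]^{m-1}{\rm d}t=-\int_0^1[P(1-P)]^{m-1}{\rm d}P\neq0.
\end{gather}

\emph{Truncation.} Let $\varrho$ be the diameter of a configuration of points. The measure $\Phi^2{\rm d}\mu_M$ is invariant under dilations. The bound on $\Phi$ shows that the shell $1\leq\varrho\leq{\rm e}$ has finite mass. With $\chi$ as in Lemma~\ref{l:esa}, we therefore have
\begin{gather*}
F_L=\Phi\,\chi(L^{-1}\ln\varrho)\in\mathcal C_M.
\end{gather*}
By dominated convergence, $\lambda_p(F_L)\to\lambda_p(\Phi)$ as $L\to\infty$.

Since $\dd\Phi=0$,
\begin{gather*}
\dd F_L=\sum_i(-1)^i\,\Phi(\dots,\widehat{x_i},\dots)\big[\chi(L^{-1}\ln\varrho_i)-\chi(L^{-1}\ln\varrho)\big],
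\end{gather*}
where $\varrho_i$ is the diameter with $x_i$ omitted. Suppose that $x_i$ splits the momentum $k$ into $l$ and $k-l$. Since $\varrho_i\geq|k|$,
\begin{gather*}
0\leq\ell:=\ln\frac\varrho{\varrho_i}\leq\ln\left(1+\frac{\min(|l|,|k-l|)}{|k|}\right).
\end{gather*}
Hence $\int\ell^2\,{\rm d}m_k(l)$ is bounded by an absolute constant. In the norm of the $i$th term, integrate first over the overall scale and use
\begin{gather*}
\int\big[\chi(t/L)-\chi((t+\ell)/L)\big]^2{\rm d}t\leq\frac{\ell^2}L\int\chi'(t)^2\,{\rm d}t.
\end{gather*}
This gives $\|\dd F_L\|^2\leq C/L$.

If the range of $\dd$ were closed, the distance from $F_L$ to $\ker\dd$ would be at most $C\|\dd F_L\|$, which tends to zero. Then \eqref{lam0} would give $\lambda_p(F_L)\to0$, contrary to \eqref{lamPhi}.
\end{proof}

One of the numbers $N-1$, $N$ is even. Lemmas~\ref{l:hodge} and~\ref{l:range} therefore show that $0$ belongs to the spectrum of $H_N$ on $\mathcal C_N$ for every $N\geq3$.

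It remains to leave the hyperplane. Take a test function $f_0$ on $q=0$ with small Rayleigh quotient, and put
\begin{gather*}
f(k)=f_0(k_1-q/N,\dots,k_N-q/N)\,\varphi(q/\eta),\qquad\varphi\in C_c^\infty(\mathbb C).
\end{gather*}
For small $\eta$ this function lies in $\mathcal D_N\cap\mathbb H_N^\sigma$. By dominated convergence in \eqref{H12}, its Rayleigh quotient tends to that of $f_0$ as $\eta\to0$. Together with \eqref{sos}, this proves Theorem~\ref{main}(a).

\section{Chains of even length}\label{s:even}

Let $N$ be even and $\sigma=1$. Now $\omega=-1$ in \eqref{omega}, and the sums defining $\dd F$ and $\partial F$ do not close around the ring. We compensate for the sign by a phase which turns slowly along the chain. Put
\begin{gather*}
\theta=\frac\pi{N+1},\qquad t(a,b)=\frac{|a|}{|a|+|b|},\qquad y_j=j+t(k_j,k_{j+1}).
\end{gather*}
The term $t$ makes the phases of $u_j$ and $u_{j+1}$ agree when $k_{j+1}\to0$, so the infrared divergences still cancel.

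\subsection{Twisted sum of squares}

The first nonnegative quantity is
\begin{gather*}
S_+=\frac1{N+1}\int_\epsilon\Big|\sum_{j=1}^{N+1}{\rm e}^{{\rm i}\theta y_j}u_j\Big|^2{\rm d}\mu_{N+1}.
\end{gather*}
Its summands are periodic in $j$. Hence
\begin{gather}\label{Splus}
S_+=\int_\epsilon\Big(u_1^2+2\cos\theta(y_2-y_1)\,u_1u_2+\sum_{n=2}^{N-1}\cos\theta(y_{n+1}-y_1)\,u_1u_{n+1}\Big){\rm d}\mu_{N+1}.
\end{gather}

For the second quantity, let
\begin{gather*}
\kappa(y)=\cos\theta(1+|y|),\qquad|y|\leq N-1.
\end{gather*}
This function extends to an even function with $\kappa(y+N-1)=-\kappa(y)$. For $\phi\in\frac{\pi}{N-1}(2\mathbb Z+1)$, two integrations by parts give
\begin{gather*}
\int_0^{N-1}\kappa(y)\,{\rm e}^{{\rm i}\phi y}\,{\rm d}y=\frac{2\theta\sin\theta}{\phi^2-\theta^2}>0.
\end{gather*}
Thus $\kappa$ is positive definite.

Regard $v_j$ as the total mass of a signed measure ${\rm d}v_j(l)$, and attach to $l$ the coordinate $\tilde y_j(l)=j+t(l,k_j-l)$. Then
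\begin{gather*}
S_-=\frac1{N-1}\sum_{i,j=1}^{N-1}\int{\rm d}\mu_{N-1}\iint\kappa\big(\tilde y_i(l)-\tilde y_j(l')\big)\,{\rm d}v_i(l)\,{\rm d}v_j(l')\geq0.
\end{gather*}
By cyclic symmetry, $S_-$ is the sum of the terms with $i=1$ and $j=n=1,\dots,N-1$, without the prefactor. Under the change of variables used for \eqref{far},
\begin{gather*}
y_{n+1}-y_1=1+\tilde y_n-\tilde y_1,\qquad\tilde y_n>\tilde y_1\qquad(n\geq2).
\end{gather*}
So the terms with $n\geq2$ cancel in $S_++S_-$. What remains is \eqref{local}, with cosine factors inserted in the exchange and contact terms.

To write the result, put $r_i=|k_i|$, $r_i'=|k_i'|$ and $r=|\delta|$. Define
\begin{gather*}
m_1=\frac r{r_1+r}+\frac r{r_2'+r},\qquad m_2=\frac r{r_1'+r}+\frac r{r_2+r},\qquad m_0=1+\big|t(k_1,k_2)-t(k_1',k_2')\big|,
\end{gather*}
and let $\alpha_i=1-\cos\theta m_i$. Letting $\epsilon\to0$ in $S_++S_-\geq0$, we get
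\begin{gather}\label{HD}
\langle F,H_{12}F\rangle\geq-\langle F,DF\rangle,
\end{gather}
where $(Df)(k)=\pi^{-1}\int D(k,k')f(k')\,{\rm d}^2\delta$ and
\begin{gather}\label{D}
D(k,k')=\frac{\alpha_1w+\alpha_2w^{-1}}{r^2}-\alpha_0\frac{|k_1+k_2|^2}{r_1r_2r_1'r_2'}.
\end{gather}

\subsection{Estimate of the remainder}

All $m_i$ lie in $[0,2]$. Therefore
\begin{gather*}
0\leq\alpha_i\leq\tfrac12\theta^2m_i^2\leq2\theta^2,\qquad|\alpha_1-\alpha_0|\leq2\theta^2|m_1-m_0|.
\end{gather*}
By \eqref{kernel},
\begin{gather*}
r^2D=w(\alpha_1-\alpha_0)+w^{-1}(\alpha_2-\alpha_0)+2\alpha_0\cos\vartheta.
\end{gather*}
Since $D$ is symmetric, we may assume $w\geq1$. In that case $m_0=\frac{r_2}{r_1+r_2}+\frac{r_1'}{r_1'+r_2'}$, and
\begin{gather*}
m_1-m_0=\frac{r_1(r-r_2)}{(r_1+r)(r_1+r_2)}+\frac{r_2'(r-r_1')}{(r_2'+r)(r_1'+r_2')}.
\end{gather*}
The triangle inequality gives $|r-r_2|\leq r_2'$ and $|r-r_1'|\leq r_1$, as well as $r_1'\leq r_1+r$ and $r_2\leq r_2'+r$. Hence $w|m_1-m_0|\leq2$, and so $|D|\leq10\theta^2/r^2$.

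Near the diagonal we need a different bound. Let $r_0=\min(r_1,r_2,r_1',r_2')$ and suppose $r\leq r_0$. Then $m_1,m_2\leq2r/r_0$ and $\frac14\leq w\leq4$. Also
\begin{gather*}
\frac{|k_1+k_2|^2}{r_1r_2r_1'r_2'}\leq\Big(\frac1{r_1}+\frac1{r_2}\Big)\Big(\frac1{r_1'}+\frac1{r_2'}\Big)\leq\frac4{r_0^2}.
\end{gather*}
So each of the two nonnegative terms whose difference is \eqref{D} is at most $10\theta^2/r_0^2$.

Finally, $3\max(r,r_0)\geq\min(r_1+r_1',\,r_2+r_2')$. In all cases we obtain
\begin{gather*}
|D(k,k')|\leq\frac{10\theta^2}{\max(r,r_0)^2}\leq90\theta^2\left[\frac1{(r_1+r_1')^2}+\frac1{(r_2+r_2')^2}\right].
\end{gather*}
By \eqref{schur}, the kernel $\pi^{-1}(|l|+|l'|)^{-2}$ has norm at most $2$. Thus $\|D\|\leq360\theta^2$, and \eqref{HD} yields
\begin{gather}\label{lower}
E_N\geq-360N\theta^2\geq-\frac{360\pi^2}N\qquad(N\text{ even}).
\end{gather}

\section{Reflection positivity}\label{s:rp}

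On a single site, introduce the antiunitary involution $(\Theta f)(k)=\overline{f(-k)}$ and the operators
\begin{gather*}
h=\ln\frac{|k|^2}{\epsilon^2},\qquad(A^\pm_\delta f)(k)={\rm e}^{\pm{\rm i}\arg(k/(k+\delta))}f(k+\delta).
\end{gather*}
Before the limit $\epsilon\to0$ is taken, \eqref{H12} reads
\begin{gather}\label{rpform}
H_{12}=h\otimes1+1\otimes h-\int_{|\delta|>\epsilon}\frac{{\rm d}^2\delta}{\pi|\delta|^2}\sum_\pm A^\pm_\delta\otimes\Theta A^\pm_\delta\Theta.
\end{gather}
This operator commutes with $\Theta\otimes\Theta$ and with the exchange of the two sites.

Let $V\subset\mathcal D_1$ be a finite-dimensional $\Theta$-invariant subspace, with an orthonormal basis $e_i=\Theta e_i$. Let $e_N(V)$ be the lowest eigenvalue of the compression of $H_N$ to $V^{\otimes N}$. Every function in $\mathcal D_N$ is a $C^1$ limit of finite sums of products, with supports in a fixed compact subset of $(\mathbb C\setminus\{0\})^N$. Hence
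\begin{gather}\label{gal}
\widehat E_N=\inf_Ve_N(V).
\end{gather}

Cut the ring into two arcs of lengths $a,b\geq1$. Write a vector of $V^{\otimes N}$ as
\begin{gather*}
\Psi=\sum_{I,J}\Psi_{IJ}\,e_{i_1}\otimes\dots\otimes e_{i_a}\otimes e_{j_b}\otimes\dots\otimes e_{j_1},
\end{gather*}
and regard it as a rectangular matrix. By \eqref{rpform}, its energy at fixed $\epsilon$ is
\begin{gather}\label{energy}
\Tr(\Psi^\dagger K_a\Psi)+\Tr(\Psi K_b\Psi^\dagger)-\int_{|\delta|>\epsilon}\frac{{\rm d}^2\delta}{\pi|\delta|^2}\sum\Tr\big(\Psi^\dagger A_{(a)}\Psi A_{(b)}^\dagger\big).
\end{gather}
Here $K_a$ is the compressed Hamiltonian of an open chain of $a$ sites, with a term $h$ added at each end. The sum runs over both signs and both ends. The operators $A_{(a)}$ and $A_{(b)}$ are the compression of $A^\pm_\delta$ acting on the corresponding end sites of the two arcs.

Put $\Psi_L=(\Psi\Psi^\dagger)^{1/2}$ and $\Psi_R=(\Psi^\dagger\Psi)^{1/2}$. These are vectors of rings of lengths $2a$ and $2b$, with the same norm as $\Psi$. The polar decomposition gives $\Psi=\Psi_L^{1/2}U\Psi_R^{1/2}$ with a partial isometry $U$. The Cauchy--Schwarz inequality then gives, as in \cite{KLS},
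\begin{gather*}
2\big|\Tr(\Psi^\dagger A\Psi B^\dagger)\big|\leq\Tr(\Psi_LA\Psi_LA^\dagger)+\Tr(\Psi_RB\Psi_RB^\dagger).
\end{gather*}
Inserting this into \eqref{energy} and letting $\epsilon\to0$, we find
\begin{gather}\label{rp}
2\langle\Psi,H_{a+b}\Psi\rangle\geq\langle\Psi_L,H_{2a}\Psi_L\rangle+\langle\Psi_R,H_{2b}\Psi_R\rangle.
\end{gather}

First let $a=b=N/2$, and let $\Psi$ be a ground state in $V^{\otimes N}$. By \eqref{rp}, the positive semidefinite matrix $\Psi_L$ is also a ground state. Choose Hermitian matrices $M_i$ whose products of length $a$ are linearly independent. For example, take creation plus annihilation operators on the free Fock space over $V$, truncated at level $a$. The vector
\begin{gather*}
\Omega_{IJ}=\operatorname{tr}\big(M_{i_1}\cdots M_{i_a}M_{j_a}\cdots M_{j_1}\big)
\end{gather*}
is invariant under the cyclic shift. As a matrix it is a Gram matrix, hence positive definite, and so $\Tr(\Omega\Psi_L)>0$. The projection of $\Psi_L$ onto $\mathbb H_N^+$ is therefore a nonzero ground state. This gives $e_N(V)\geq E_N$, and \eqref{gal} implies
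\begin{gather*}
\widehat E_N=E_N\qquad(N\text{ even}).
\end{gather*}
Theorem~\ref{main}(a) gives $\widehat E_N\leq0$ for $N\geq3$. Together with \eqref{lower}, this proves the two-sided bound in Theorem~\ref{main}(b). In particular, $E_N\to0$.

For general $a$ and $b$, equations \eqref{rp} and \eqref{gal} give
\begin{gather}\label{concave}
2\widehat E_{a+b}\geq E_{2a}+E_{2b}.
\end{gather}
The choice $b=a+2$ shows that the sequence $E_2,E_4,\dots$ is concave. A concave sequence which is bounded below is nondecreasing. If $E_4=E_2$, the sequence would be constant, which is impossible because $E_2<0$ and the limit is $0$. This proves part (b), and part (c) for even $N$.

For odd $N\geq3$, the choice $b=a+1$ in \eqref{concave} gives
\begin{gather*}
\widehat E_N\geq\tfrac12(E_{N-1}+E_{N+1})\geq\tfrac12(E_2+E_4)>E_2.
\end{gather*}
The proof of Theorem~\ref{main} is complete.

\section{Summary}\label{s:sum}

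We have shown that the Hamiltonian of the $\mathrm{SL}(2,\mathbb C)$ magnet with spins $(0,1)$ is a sum of squares on states with cyclic eigenvalue $(-1)^{N-1}$. This sign agrees with Bose symmetry exactly when $N$ is odd, which explains the dependence on parity seen in \cite{KKM,DKKM}. The intercept equals one for every odd $N$. In particular, no three-gluon state lies above the solutions of \cite{BLV}.

For even $N$ the intercepts form a nonincreasing convex sequence, which starts at the pomeron and tends to one. A four-gluon solution with intercept above the pomeron, as proposed in \cite{dVL}, cannot belong to the spectrum of the self-adjoint Hamiltonian.

Two features of the numerical picture are not proved here. For even $N\geq4$ we obtain $E_N\leq0$, whereas the calculations of \cite{KKM,DKKM} indicate a strict inequality. The constant in \eqref{lower} is also far from the numerical one, and the exact coefficient of $1/N$ remains to be found.

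\begin{thebibliography}{99}\itemsep=0pt\small
\bibitem{BFKL} Kuraev E.A., Lipatov L.N., Fadin V.S., \emph{Sov. Phys. JETP} \textbf{45} (1977), 199; Balitsky I.I., Lipatov L.N., \emph{Sov. J. Nucl. Phys.} \textbf{28} (1978), 822.
\bibitem{Lip86} Lipatov L.N., The bare pomeron in quantum chromodynamics, \emph{Sov. Phys. JETP} \textbf{63} (1986), 904.
\bibitem{BKP} Bartels J., \emph{Nucl. Phys. B} \textbf{175} (1980), 365; Kwieci\'nski J., Prasza\l owicz M., \emph{Phys. Lett. B} \textbf{94} (1980), 413.
\bibitem{Lip94} Lipatov L.N., Asymptotic behavior of multicolor QCD at high energies in connection with exactly solvable spin models, \emph{JETP Lett.} \textbf{59} (1994), 596.
\bibitem{FK} Faddeev L.D., Korchemsky G.P., High energy QCD as a completely integrable model, \emph{Phys. Lett. B} \textbf{342} (1995), 311.
\bibitem{DKM} Derkachov S.\'E., Korchemsky G.P., Manashov A.N., Noncompact Heisenberg spin magnets from high-energy QCD. I, \emph{Nucl. Phys. B} \textbf{617} (2001), 375.
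\bibitem{DM} Derkachov S.\'E., Manashov A.N., On complex gamma-function integrals, \emph{SIGMA} \textbf{16} (2020), 003, arXiv:1908.01530.
\bibitem{Man} Manashov A.N., Unitarity of the SoV transform for $\mathrm{SL}(2,\mathbb C)$ spin chains, \emph{SIGMA} \textbf{19} (2023), 086, arXiv:2303.11461.
\bibitem{JW} Janik R.A., Wosiek J., Solution of the odderon problem, \emph{Phys. Rev. Lett.} \textbf{82} (1999), 1092.
\bibitem{BLV} Bartels J., Lipatov L.N., Vacca G.P., A new odderon solution in perturbative QCD, \emph{Phys. Lett. B} \textbf{477} (2000), 178.
\bibitem{Ewerz} Ewerz C., The odderon in quantum chromodynamics, arXiv:hep-ph/0306137.
\bibitem{KKM} Korchemsky G.P., Kota\'nski J., Manashov A.N., Multi-reggeon compound states and resummed anomalous dimensions in QCD, \emph{Phys. Lett. B} \textbf{583} (2004), 121; and \emph{Phys. Rev. Lett.} \textbf{88} (2002), 122002.
\bibitem{DKKM} Derkachov S.\'E., Korchemsky G.P., Kota\'nski J., Manashov A.N., Noncompact Heisenberg spin magnets from high-energy QCD. II, \emph{Nucl. Phys. B} \textbf{645} (2002), 237.
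\bibitem{dVL} de Vega H.J., Lipatov L.N., Exact resolution of the Baxter equation for reggeized gluon interactions, \emph{Phys. Rev. D} \textbf{66} (2002), 074013.
\bibitem{Connes} Connes A., Non-commutative differential geometry, \emph{Publ. Math. IH\'ES} \textbf{62} (1985), 41.
\bibitem{YF} Yang X., Fendley P., Non-local spacetime supersymmetry on the lattice, \emph{J. Phys. A} \textbf{37} (2004), 8937.
\bibitem{Hag} Hagendorf C., Spin chains with dynamical lattice supersymmetry, \emph{J. Stat. Phys.} \textbf{150} (2013), 609.
\bibitem{Bei} Beisert N., The dilatation operator of $\mathcal N=4$ super Yang--Mills theory and integrability, \emph{Phys. Rep.} \textbf{405} (2004), 1.
\bibitem{Vacca} Vacca G.P., Properties of a family of $n$ reggeized gluon states in multicolour QCD, \emph{Phys. Lett. B} \textbf{489} (2000), 337.
\bibitem{KLS} Kennedy T., Lieb E.H., Shastry B.S., Existence of N\'eel order in some spin-$\frac12$ Heisenberg antiferromagnets, \emph{J. Stat. Phys.} \textbf{53} (1988), 1019.
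\bibitem{Lieb} Lieb E.H., Two theorems on the Hubbard model, \emph{Phys. Rev. Lett.} \textbf{62} (1989), 1201.
\bibitem{LN} Lieb E.H., Nachtergaele B., Stability of the Peierls instability for ring-shaped molecules, \emph{Phys. Rev. B} \textbf{51} (1995), 4777.
\bibitem{BL} Br\"uning J., Lesch M., Hilbert complexes, \emph{J. Funct. Anal.} \textbf{108} (1992), 88.
\end{thebibliography}

\end{document}
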